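# Traces of $d$-stresses as local boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract**

Erdahl, Rybnikov and Ryshkov proved that a $d$-stress on an orientable homology $d$-manifold realized in $\mathbb{R}^d$ induces a $k$-stress for every $k<d$, by a polynomial mapping of degree $d-k+1$. We give a short proof in the same generality. Written as a chain with coefficients in the exterior algebra, the induced stress is a boundary on every star, so its equilibrium is the identity $\partial\partial=0$. The proof uses no dual decomposition, no subdivision, no volumes and no form of Minkowski's theorem. We then check that our mappings are the original ones, and that on convex decompositions they send tensions to tensions.

## 1 Introduction

A self-stress on a framework in $\mathbb{R}^d$ assigns a tension or a compression to each bar so that the forces cancel at each joint. A framework that has a self-stress with every bar in tension is called a *spider web*. Maxwell [8] related the self-stresses of planar frameworks to projections of polyhedral surfaces and to *reciprocals*, which are drawings of the dual graph with edges perpendicular to the bars.

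Replacing bars and joints by cells of dimensions $k-1$ and $k-2$ leads to the $k$-stresses of Lee [7] and Rybnikov [11]. Their connection with the volumes of faces of convex polytopes was developed by Lee [7] and McMullen [9]. On a $d$-manifold realized in $\mathbb{R}^d$, reciprocals correspond locally to $d$-stresses [11], while the self-stresses of the 1-skeleton are the 2-stresses.

The main theorem of Erdahl, Rybnikov and Ryshkov [4, Theorem 6.2] passes from $d$-stresses to $k$-stresses for all $k<d$. Their proof takes local reciprocals from [11] and uses them to realize the barycentric triangulations of the dual cells. It defines a signed volume of each dual cell, shows that this volume depends neither on the barycenters nor on an auxiliary flag, and derives equilibrium from Minkowski's theorem on facet normals. We know of no other proof in this generality, where cells may be non-convex and the realization may fold and overlap itself.

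The ingredients of our proof have a history of their own.

- The description of stresses as cycles with exterior coefficients appears in the work of Tay and Whiteley [12], and in tropical homology (see [6]). Cooperband, Ghrist and Hansen [3] treat planar reciprocals homologically.
- The product (5) below is, locally, the corner locus of tropical geometry. Its Euclidean form is found, up to sign, in [2, Definition 3.9]. Allermann and Rau [1, Proposition 3.7] prove that it is balanced on rational fans by reducing to dimension two, refining to a simplicial fan and computing with lattice indices.
- Closest to our argument are the constructions of Esterov [5] and Mihatsch [10]. They obtain corner loci from boundary operators, on fans with polynomial weights and on polyhedral currents respectively. Our identity (6) is a finite cellular counterpart of this idea.

The tropical results concern complexes of convex polyhedra and start from a given piecewise-linear or piecewise-polynomial function. We use none of them. Our contribution is the observation that the whole theorem of [4] can be proved in the ordinary chain complex of one star, with constant coefficients and on the given cells.

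The argument runs as follows. Stresses are cycles, and the orientation $\varepsilon$ of the manifold is itself a $(d+1)$-stress. On a star, a $d$-stress $s$ is a boundary, by the definition of a homology manifold, and a chain that it bounds is a reciprocal. Contracting any $(k+1)$-stress $w$ with this reciprocal and taking the boundary gives a $k$-stress $s\cdot w$. The traces of $s$ are obtained by repeating this operation, starting from $\varepsilon$. The proof is complete in Section 4. Section 5 compares the result with the construction in [4].

### 1.1 Notation

The setting is that of [4]. Let $\Delta$ be a homology $d$-manifold, possibly non-compact or with boundary, with a locally finite decomposition into polyhedral cells. It is *realized* in $\mathbb{R}^d$ by a continuous piecewise-linear map that embeds each closed $j$-cell in a $j$-plane. Cells need not be convex, and their images may overlap. Unbounded convex cells are also allowed. Incidence refers to the abstract complex, and metric notions refer to the realization.

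A cell is *internal* if it does not lie in the boundary of $\Delta$. Equilibrium is required only at internal cells, and a cell containing an internal cell is internal. Values on boundary cells therefore enter no equation and may be set to zero. From now on, "cell" means internal cell.

We write $F\prec C$ if $F$ is a face of $C$ of codimension one, and $\mathbf n(F,C)$ for the inner unit normal to $C$ at $F$. This vector is parallel to $C$ and perpendicular to $F$. The letters $D,D'$ denote $d$-cells. The *star* $St(E)$ is the finite set of cells containing $E$.

Contraction with $\mathbf a\in\mathbb{R}^d$ is the linear operator on the exterior algebra $\Lambda\mathbb{R}^d$ determined by $\iota_{\mathbf a}1=0$ and

$$\iota_{\mathbf a}(\mathbf n\wedge\xi)=\langle\mathbf a,\mathbf n\rangle\,\xi-\mathbf n\wedge\iota_{\mathbf a}\xi\qquad(\mathbf n\in\mathbb{R}^d).\tag{1}$$

Put $\Omega=\mathbf e_1\wedge\dots\wedge\mathbf e_d$. The map $\mathbf a\mapsto\iota_{\mathbf a}\Omega$ is a linear isomorphism from $\mathbb{R}^d$ onto $\Lambda^{d-1}\mathbb{R}^d$.

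## 2 Stresses and cycles

**Definition 2.1** *For $1\le k\le d+1$, a $k$-stress is a real function $w$ on the $(k-1)$-cells that is in equilibrium at every $(k-2)$-cell $F$:*

$$\sum_{C\succ F}w(C)\,\mathbf n(F,C)=\mathbf 0 .$$

*The space of $k$-stresses is denoted by $Stress_k(\Delta)$.*

For $k=1$ there are no conditions. For bounded cells, [4] writes $w(C)$ as a coefficient times $vol_{k-1}(C)$. This is an invertible linear change of coordinates and does not affect the theorem.

Orient each cell $C$ by an orthonormal basis of its direction space, and let $\xi_C$ be the exterior product of that basis. Take $\xi_C=1$ for vertices and $\xi_D=\Omega$ for $d$-cells. By (1), $\iota_{\mathbf a}\xi_C=0$ whenever $\mathbf a\perp C$. The incidence numbers $[C:F]=\pm1$ are given by

$$[C:F]\,\xi_C=\mathbf n(F,C)\wedge\xi_F .\tag{2}$$

(Using inner rather than outer normals only reverses all the signs.)

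A *$j$-chain on $St(E)$* is a function $z$ from the $j$-cells of $St(E)$ to a fixed real vector space. Its boundary is

$$(\partial z)(F)=\sum_{C\succ F}[C:F]\,z(C),\qquad F\in St(E).$$

These are the usual cellular chains modulo the cells that do not contain $E$, so $\partial\partial=0$. They compute the local homology of $\Delta$ at an interior point of $E$, which is the reduced homology of the link of $E$ shifted by $\dim E+1$. By the definition of a homology manifold, this link has the homology of a $(d-\dim E-1)$-sphere. Hence:

**(H)** *On $St(E)$ every $(d-1)$-cycle is a boundary, and the real $d$-cycles form a one-dimensional space.*

For a real function $w$ on the $j$-cells, define a chain with coefficients in $\Lambda^j\mathbb{R}^d$ by $\widehat w(C)=w(C)\,\xi_C$.

**Lemma 2.2** *The function $w$ is in equilibrium at $F$ if and only if $(\partial\widehat w)(F)=0$.*

*Proof.* By (2),

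$$(\partial\widehat w)(F)=\Big(\sum_{C\succ F}w(C)\,\mathbf n(F,C)\Big)\wedge\xi_F .$$

The vector in parentheses is perpendicular to $F$, so the product vanishes exactly when this vector does. □

## 3 Orientability and reciprocals

An orientation of $\Delta$ is a choice of signs $\varepsilon(D)=\pm1$ with $\partial\varepsilon=0$. Fix one. Since $\widehat\varepsilon=\varepsilon\,\Omega$, Lemma 2.2 says that $\varepsilon$ *is a $(d+1)$-stress*. Thus, if $D$ and $D'$ are the two $d$-cells containing a $(d-1)$-cell $F$,

$$\varepsilon(D)\,\mathbf n(F,D)=-\varepsilon(D')\,\mathbf n(F,D').\tag{3}$$

**Definition 3.1** *A reciprocal of a $d$-stress $s$ on $St(E)$ is a family of points $\mathbf a(D)\in\mathbb{R}^d$, one for each $d$-cell of $St(E)$, such that*

$$\mathbf a(D)-\mathbf a(D')=s(F)\,\varepsilon(D)\,\mathbf n(F,D)\tag{4}$$

*whenever $D,D'$ are the two $d$-cells containing a $(d-1)$-cell $F\in St(E)$.*

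**Lemma 3.2** *Every $d$-stress $s$ has a reciprocal on every star $St(E)$. The differences $\mathbf a(D)-\mathbf a(D')$ are determined by $s$ and depend linearly on it. If $D$ and $D'$ both contain a cell $C\in St(E)$, then $\mathbf a(D)-\mathbf a(D')\perp C$.*

*Proof.* By Lemma 2.2 and (H), $\widehat s=\partial z$ on $St(E)$ for some $d$-chain $z$ with coefficients in $\Lambda^{d-1}\mathbb{R}^d$. Define $\mathbf a(D)$ by $z(D)=\varepsilon(D)\,\iota_{\mathbf a(D)}\Omega$. For $F,D,D'$ as in (4), put $\mathbf u=\varepsilon(D)\,\mathbf n(F,D)$. By (2), (3) and (1),

$$\iota_{\mathbf a(D)-\mathbf a(D')}(\mathbf u\wedge\xi_F)=(\partial z)(F)=s(F)\,\xi_F=\iota_{s(F)\mathbf u}(\mathbf u\wedge\xi_F).$$

Since $\mathbf u\wedge\xi_F=\pm\Omega$, this is (4).

Any two $d$-cells of $St(C)$ are joined by a path of $d$-cells that crosses only $(d-1)$-cells of $St(C)$. Otherwise the restriction of $\varepsilon$ to one component would be a $d$-cycle on $St(C)$ independent of $\varepsilon$, contrary to (H). Summing (4) along such a path expresses $\mathbf a(D)-\mathbf a(D')$ as a linear function of $s$ with values perpendicular to $C$. The case $C=E$ covers all pairs $D,D'$. □

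We extend a reciprocal to all cells $C$ of the star by choosing any $D\supseteq C$ and setting $\mathbf a(C)=\mathbf a(D)$. By Lemma 3.2, another choice changes $\mathbf a(C)$ by a vector perpendicular to $C$. For the same reason, $\mathbf a(C)-\mathbf a(F)\perp F$ whenever $F\prec C$.

## 4 The traces of a $d$-stress

Let $s$ be a $d$-stress and $w$ a $(k+1)$-stress, where $1\le k\le d$. For a $(k-1)$-cell $F$, take a reciprocal $\mathbf a$ of $s$ on $St(F)$ and put

$$(s\cdot w)(F)=\sum_{C\succ F}w(C)\,\langle\mathbf a(C),\mathbf n(F,C)\rangle .\tag{5}$$

The choice of $\mathbf a(C)$ does not matter, because $\mathbf n(F,C)$ is parallel to $C$. A translation of the reciprocal does not matter, because $w$ is in equilibrium at $F$. By Lemma 3.2, $(s\cdot w)(F)$ is therefore a well-defined bilinear function of the values of $s$ and $w$ on $St(F)$.

**Theorem 4.1** *Let $\Delta$ be a homology $d$-manifold with orientation $\varepsilon$, realized in $\mathbb{R}^d$, and let $1\le k\le d$. If $s$ is a $d$-stress and $w$ is a $(k+1)$-stress, then $s\cdot w$ is a $k$-stress. Consequently, with $m=d-k+1$,*

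$$\mathfrak p_k(s)=\frac1{m!}\;\underbrace{s\cdot(s\cdots(s}_{m}\cdot\,\varepsilon)\cdots)$$

*is a homogeneous polynomial mapping of degree $d-k+1$ from $Stress_d(\Delta)$ to $Stress_k(\Delta)$.*

*Proof.* We check equilibrium at a $(k-2)$-cell $E$. Take a reciprocal $\mathbf a$ of $s$ on $St(E)$. It restricts to a reciprocal on $St(F)$ for every $F\succ E$. Consider the $k$-chain

$$y(C)=w(C)\,\iota_{\mathbf a(C)}\xi_C$$

on $St(E)$. For $E\prec F\prec C$ we have $\iota_{\mathbf a(C)}\xi_F=\iota_{\mathbf a(F)}\xi_F$, since $\mathbf a(C)-\mathbf a(F)\perp F$. Using (2), then (1), and then the equilibrium of $w$ at $F$, we get

$$\begin{aligned}(\partial y)(F)&=\sum_{C\succ F}w(C)\,\iota_{\mathbf a(C)}\big(\mathbf n(F,C)\wedge\xi_F\big)\\&=(s\cdot w)(F)\,\xi_F-\Big(\sum_{C\succ F}w(C)\,\mathbf n(F,C)\Big)\wedge\iota_{\mathbf a(F)}\xi_F\\&=(s\cdot w)(F)\,\xi_F .\end{aligned}\tag{6}$$

Thus $\widehat{s\cdot w}=\partial y$ on $St(E)$. Since $\partial\partial y=0$, Lemma 2.2 shows that $s\cdot w$ is in equilibrium at $E$.

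The statement about $\mathfrak p_k$ follows, because $\varepsilon$ is a $(d+1)$-stress and the product is bilinear. □

By (3) and (4), $\mathfrak p_d(s)=s$. The cases $k=1,\dots,d-1$ give Theorem 6.2 of [4].

## 5 Generalized volumes and spider webs

In [4] the trace of $s$ on a cell $C$ of codimension $m$ is the *generalized volume* of its reciprocal. We recall the definition in our notation.

Let $\mathbf a$ be a reciprocal of $s$ on $St(C)$. For $B\in St(C)$ put $R(B)=\{\mathbf a(D):D\supseteq B\}$, and choose a "virtual barycenter" $\mathbf b(B)$ in the affine span of $R(B)$. Each flag $C=C_0\prec C_1\prec\dots\prec C_m$ gives a simplex with vertices $\mathbf b(C_0),\dots,\mathbf b(C_m)$. All these simplices lie in one $m$-plane perpendicular to $C$. For each flag, the vectors $\mathbf n_j=\mathbf n(C_{j-1},C_j)$ form an orthonormal frame of that plane. The generalized volume is the sum of the signed volumes of the simplices:

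$$Vol_m\,R(C)=\frac1{m!}\sum_{\text{flags}}\varepsilon(C_m)\,\det\Big(\big\langle\mathbf b(C_i)-\mathbf b(C_{i-1}),\,\mathbf n_j\big\rangle\Big)_{i,j=1}^m .\tag{7}$$

To see that the signs are the right ones, note that (2) gives $\mathbf n_m\wedge\dots\wedge\mathbf n_1\wedge\xi_C=\prod_i[C_i:C_{i-1}]\;\Omega$. So, relative to one fixed orientation of the plane, each simplex is counted with the sign $\varepsilon(C_m)\prod_i[C_i:C_{i-1}]$. This is its sign in the oriented cell dual to $C$.

**Proposition 5.1** *For every $(k-1)$-cell $C$ we have $\mathfrak p_k(s)(C)=Vol_{d-k+1}R(C)$. In particular, the generalized volume does not depend on the virtual barycenters.*

*Proof.* By Lemma 3.2, $\mathbf b(C_i)-\mathbf b(C_{i-1})$ is perpendicular to $C_{i-1}$, and hence to $\mathbf n_j$ for $j<i$. The matrices in (7) are therefore triangular, and

$$m!\,Vol_m\,R(C)=\sum_{\text{flags}}\varepsilon(C_m)\prod_{i=1}^m\big\langle\mathbf b(C_i)-\mathbf b(C_{i-1}),\,\mathbf n_i\big\rangle .$$

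On the other hand, $\mathbf b(B)-\mathbf a(B)\perp B$. Together with the equilibrium of $w$, this lets us rewrite (5), for $F\in St(C)$, as

$$(s\cdot w)(F)=\sum_{B\succ F}w(B)\,\langle\mathbf b(B)-\mathbf b(F),\mathbf n(F,B)\rangle .$$

Applying this formula $m$ times, starting from $w=\varepsilon$, gives the same sum over flags. □

So $\mathfrak p_k$ is the mapping constructed in [4]. Its positivity on convex decompositions (compare [4, Proposition 5.2]) can also be read off from (5). A *tension* is a stress with strictly positive values.

**Proposition 5.2** *Let $\Delta$ be a face-to-face decomposition of a region of $\mathbb{R}^d$ into convex polyhedra, oriented by $\varepsilon=1$. If $s$ and $w$ are tensions, then so is $s\cdot w$. Hence $\mathfrak p_k$ sends tensions to tensions.*

*Proof.* Place the origin in the relative interior of a $(k-1)$-cell $F$, and let $\mathbf a$ be a reciprocal on $St(F)$. The cones generated by the cells of $St(F)$ form a complete fan. By Lemma 3.2 there is a continuous function $\varphi$ that equals $\langle\mathbf a(D),\cdot\,\rangle$ on the cone of each $D$. By (4), its slope along a generic line increases at every wall. So $\varphi$ is convex, and $\varphi=\max_D\langle\mathbf a(D),\cdot\,\rangle$.

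For every $D\supseteq F$, the equilibrium of $w$ gives

$$(s\cdot w)(F)=\sum_{C\succ F}w(C)\,\langle\mathbf a(C)-\mathbf a(D),\mathbf n(F,C)\rangle .$$

Each term is non-negative, since $\mathbf n(F,C)$ lies in the cone of $C$. Suppose the sum is zero. Then all terms vanish for every $D$, so every difference $\mathbf a(D)-\mathbf a(D')$ is perpendicular to every $\mathbf n(F,C)$. These normals generate the rays of a complete pointed fan in $F^\perp$, so they span $F^\perp$. The differences lie in $F^\perp$ and must therefore be zero. This contradicts (4), because $s>0$. □

**Corollary 5.3** ([4, Corollary 6.3]) *Let $d\ge2$, and let $\Delta$ be the decomposition of $\mathbb{R}^d$ into the maximal domains of linearity of a convex piecewise-linear function. Then the 1-skeleton of $\Delta$ is a spider web.*

*Proof.* The gradients $\mathbf a(D)$ of the function satisfy (4) with $\varepsilon=1$ and with numbers $s(F)>0$. The computation in Lemma 3.2, read backwards, shows that $\widehat s$ is the boundary of the chain $D\mapsto\iota_{\mathbf a(D)}\Omega$. So $s$ is a $d$-stress by Lemma 2.2, and $\mathfrak p_2(s)$ is a self-stress that is positive on every edge. □
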